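\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Microwave multimode memory free of nuclear echo modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spin ensembles can hold many microwave modes in a single resonator. In erbium doped crystals, however, the host nuclei modulate the retrieved pulse train, and each mode suffers a different loss. We show theoretically that $\pi$-pulses on the electron spins alone remove this loss for all modes at once. For trains of moderate length, six pulses reduce it from second to fourth order in the superhyperfine coupling. We prove that no fixed number of pulses suffices for long trains and unknown couplings. We then construct sequences which reverse the evolution of any number of nuclei of one species, at any coupling strength, in a time almost linear in the length of the train. With ideal pulses and a lossless resonator, any efficiency below unity is reached for a number of modes growing as $T_2^{1-o(1)}$.
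\end{abstract}
\maketitle

Superconducting quantum processors would need far fewer qubits if idle quantum states could be moved to a memory with many modes~\cite{Gouzien}. An inhomogeneously broadened spin ensemble is a natural candidate. It stores photons that arrive at different times in different spin waves, and refocusing pulses release them as echoes~\cite{Wesenberg,Grezes}. Erbium is of special interest because its optical transition could link such a memory to telecom fibers.

Probst et al.~\cite{Probst} stored 16 microwave pulses in Er$^{3+}$:Y$_2$SiO$_5$ (Er:YSO) with an efficiency of $10^{-4}$ and a coherence time $T_2=5.6\,\mu$s. Since then, donors in silicon have provided multimode storage over 100\,ms~\cite{Ranjan} and random access~\cite{OSullivan}. The erbium coherence time has reached 23\,ms in CaWO$_4$~\cite{LeDantec}, and impedance matched absorption by a spin ensemble has been observed~\cite{Couillard}. Theory predicts an efficiency close to unity for a matched resonator and two $\pi$-pulses~\cite{Afzelius,Julsgaard,Greggio,Hanamura}.

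These predictions treat the ions as two-level systems. In a real crystal each ion couples to nearby nuclei, which causes electron spin echo envelope modulation (ESEEM)~\cite{Mims}. ESEEM is visible on the pulse train of Ref.~\cite{Probst} and also occurs in Er:CaWO$_4$~\cite{LeDantec}. It persists for infinite $T_2$ and perfect pulses. Dynamical decoupling does not undo the entanglement with the nuclei that builds up while the signal is being written. In this work, we show that this entanglement can be reversed without addressing the nuclei and without knowing their individual couplings, and we bound the time and the number of pulses required.

We consider $N$ polarized ions, each with the Hamiltonian
\begin{equation}\label{H}
H=\Delta S_z+\sum_j\left(\omega I_j^z+S_z\,\mathbf h_j\cdot\mathbf I_j\right).
\end{equation}
The detuning $\Delta$ has a Lorentzian distribution of half width $\Gamma$. Each ion has its own bath of unpolarized spin-1/2 nuclei of one species, such as $^{89}$Y, with Larmor period $t_L=2\pi/\omega$. The coupling $\mathbf h_j$ has a longitudinal part $A_j$ and a transverse part of length $B_j$. We write $\bar h^2=\sum_j|\mathbf h_j|^2$, which is finite for dipolar coupling to an infinite lattice. For $S_z=\pm1/2$ the nuclei evolve with $H_\pm=\sum_j(\omega\hat{\mathbf z}\pm\mathbf h_j/2)\cdot\mathbf I_j$.

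The ions couple with collective strength $g$ to a lossless one-port resonator of half width $\kappa$. Writing and reading take place in pulse-free windows of length $T$. They are separated by a storage interval $T_s$, so that each mode is delayed by $D=T+T_s$. During storage the resonator is decoupled, as in Refs.~\cite{Afzelius,Julsgaard}, and an even number $n$ of instantaneous $\pi$-pulses is applied. Let $\lambda(t)=\pm1$ start at $+1$ and change sign at each pulse. Refocusing of $\Delta$ requires $\int_0^{T_s}\lambda\,dt=-T$, and hence $T_s\ge T$.

To include the nuclei, we regard each bath as one half of a maximally entangled state. Its state is then an operator $\psi$, initially the identity $\one$. We choose the evolution of the auxiliary half such that unexcited ions stay in $\one$. An excited ion then evolves with $L\psi=\Delta\psi+H_+\psi-\psi H_-$. The scalar product $\langle\psi,\chi\rangle$ is the average of $\tr\psi^\dagger\chi$ over $\Delta$, with the trace normalized to $\tr\one=1$. In the two windows, the single-excitation amplitudes obey
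\begin{align}
\dot a&=-\kappa a-ig\langle\one,\psi\rangle+\sqrt{2\kappa}\,f_{\rm in},\nonumber\\
\dot\psi&=-iL\psi-iga\,\one,\qquad f_{\rm out}=\sqrt{2\kappa}\,a-f_{\rm in}.\label{eom}
\end{align}
We have dropped emission which leaves a bath in a state orthogonal to $\one$. Such final states are orthogonal for different ions, so their total amplitude is at most $2gT/\sqrt N$ and vanishes for a large ensemble. In the usual weak-excitation limit, Eq.~(\ref{eom}) also governs states of several photons.

Let $U_\pm$ be the nuclear propagators for the storage interval, obtained from $H_\pm$ by $\mathbf h_j\to\lambda(t)\mathbf h_j$. Storage maps $\psi$ to $e^{i\Delta T}U_+\psi U_-^\dagger$. It therefore maps $e^{-iLT}\psi$ to $\W\psi=W_+\psi W_-^\dagger$, where $W_\pm=U_\pm e^{-iH_\pm T}$. With $V_t=e^{iH_+t}e^{-iH_-t}$, the echo envelope for a pulse written at time $t$ and its largest deficit are
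\begin{equation}\label{E}
E(t)=\tr V_t^\dagger\,\W V_t,\qquad d=1-\min_{0\le t\le T}E(t).
\end{equation}
We show below that $d$ controls the memory efficiency. The envelope is a product of one factor $E_j\in[-1,1]$ per nucleus, since each factor is the normalized trace of an SU(2) matrix. From $1-xy\le(1-x)+(1-y)$ we obtain
\begin{equation}\label{sum}
1-E\le\sum_j(1-E_j),\quad 1-E_j=\tfrac12\|\W V_t-V_t\|_j^2 .
\end{equation}
Here $\|\cdot\|_j$ is the normalized Hilbert-Schmidt norm for nucleus $j$. It never exceeds the operator norm, which we use for all single-nucleus estimates.

We first look at one nucleus. Its two fields $\omega\hat{\mathbf z}\pm\mathbf h/2=\Omega_\pm\mathbf n_\pm$ enclose an angle $\theta$, and we write $s=\sin(\theta/2)$ and $c=\cos(\theta/2)$. If $\Pi_\pm^m$ projects on $\mathbf n_\pm\cdot\mathbf I=m$, then
\begin{equation}\label{V}
V_t=\sum_{m,m'=\pm1/2}e^{i(m\Omega_+-m'\Omega_-)t}\,\Pi_+^m\Pi_-^{m'} .
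\end{equation}
The four terms are orthogonal. The allowed transitions ($m=m'$) each have squared norm $c^2/2$, and the forbidden ones $s^2/2$. Let $\alpha_\pm$ be the diagonal element of $W_\pm$ in the state $m=1/2$ along $\mathbf n_\pm$. The other diagonal element is $\alpha_\pm^*$. When the four frequencies differ, averaging over $t$ gives
\begin{equation}\label{avg}
\overline{1-E_j}=s^2(1-\re\alpha_+\alpha_-)+c^2(1-\re\alpha_+\alpha_-^*).
\end{equation}
If $\Omega_+=\Omega_-$, one period suffices for the average. The first term is then unchanged, and the second is replaced by another squared norm.

The standard two-pulse protocol has $T_s=T$ and $\alpha_\pm=e^{-i\Omega_\pm T/2}(c^2e^{-i\Omega_\mp T/2}+s^2e^{i\Omega_\mp T/2})$. Averaged over $T$, Eq.~(\ref{avg}) equals $1-c^6-s^6=\frac34\sin^2\theta$. For weak coupling, each nucleus thus removes a fraction $3B^2/4\omega^2$ of the echo.

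Our first result removes this leading term. We replace each of the two pulses by three pulses spaced by $t_L/6$, keeping a gap $T$ between the triplets. We choose $T=(k/2-1/3)t_L$ with an integer $k\ge2$, so that $D=kt_L$. If all $|\mathbf h_j|\le\omega/2$, then
\begin{equation}\label{six}
d\le\frac12\sum_j\frac{B_j^2}{\omega^2}\left(\frac{2|\mathbf h_j|}{\omega}+\frac{B_j^2D}{14\,\omega}\right)^2 .
\end{equation}
The spacing within a triplet is that of a known input shaper for mechanical vibrations~\cite{Singhose}. Here it preserves the nuclear quantum number during an electron flip, while the choice of $D$ rephases the forbidden transitions.

To prove Eq.~(\ref{six}), we start from $\tan\theta=\omega B/(\omega^2-|\mathbf h|^2/4)$ and $\Omega_\pm^2=(\omega\pm A/2)^2+B^2/4$. These give $|\Omega_+-\Omega_-|\le|\mathbf h|$ and
\begin{equation}\label{geom}
\frac sc\le\frac{8B}{15\,\omega},\qquad 0\le\Omega_++\Omega_--2\omega\le\frac{4B^2}{15\,\omega}.
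\end{equation}
Take $\mathbf h$ in the $xz$ plane, and set $J=-i\sigma_y$ and $z(x)=e^{-ix\sigma_z}$. A pulse changes the nuclear eigenbasis by $R=c+sJ$ or by its inverse. Let $x_\pm=\pi\Omega_\pm/6\omega$ and $x=x_++x_-$, which exceeds $\pi/3$ by at most $0.14B^2/\omega^2$. Between the eigenbases, the first triplet acts as $G=Rz(x_+)R^\dagger z(x_-)R=\mu+\nu J$. Using $Jz(x)=z(-x)J$, we find
\begin{align*}
\mu&=c\,z(x)\left[c^2+s^2\bigl(z(-2x_+)+z(-2x_-)-z(-2x)\bigr)\right],\\
\nu&=sc^2\left[2\cos x-z(x_+-x_-)\right]+s^3z(x_--x_+).
\end{align*}
We treat these as complex numbers, with $z(x)$ playing the role of $e^{ix}$. Equation~(\ref{geom}) yields
\begin{align*}
|\nu|&\le s\left[2(x-\pi/3)+|x_+-x_-|+s^2\right]\\
&\le0.43\,B|\mathbf h|/\omega^2 .
\end{align*}
Since $|\mu|^2+|\nu|^2=1$, the distance from $G$ to $\mu/|\mu|$ is at most $|\nu|(1+|\nu|^2)^{1/2}\le B|\mathbf h|/2\omega^2$. The bracket in $\mu$ has real part at least $c^2$. Its imaginary part, $-4s^2\sin x_+\sin x_-\sin x$, lies between $-s^2$ and 0. Thus $\mu/|\mu|=z(x-\xi)$ with $0\le\xi\le s^2/c^2$.

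The other triplet and the other electron state differ only by $x_+\leftrightarrow x_-$ and $s\to-s$, which leave $\mu$ unchanged. Hence $W_\pm$ lies within $B|\mathbf h|/\omega^2$ of $e^{-i\Phi\,\mathbf n_\pm\cdot\mathbf I}$, with the common angle $\Phi=(\Omega_++\Omega_-)D/2-4\xi$. These rotations leave the allowed terms of Eq.~(\ref{V}) unchanged and multiply the forbidden ones by $e^{\mp i\Phi}$. Since $\omega D=2\pi k$, they move $V_t$ by at most $s|\Phi-\omega D|$. For $k\ge2$, Eq.~(\ref{geom}) gives $|\Phi-\omega D|\le2B^2D/15\omega$. Adding the three errors in Eq.~(\ref{sum}) proves Eq.~(\ref{six}).

The advantage of six pulses ends at $T\sim\omega/B^2$. Our second result shows that every fixed number of pulses meets this limit. Consider any sequence of $n$ pulses with $\omega T\ge19(n+3)^2$. Then there are a coupling $B_*$, with $0<B_*^2\le12\pi\omega/T$, and a time $t_*\in[0,T]$ such that every bath of nuclei with $\mathbf h_j=B_*\hat{\mathbf x}$ gives
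\begin{equation}\label{nogo}
0\le E(t_*)\le\exp\left(-\bar h^2/5\omega^2\right).
\end{equation}
A sequence which makes $d$ small for all baths up to a given $\bar h$ therefore needs at least of order $\sqrt{\omega T}$ pulses.

For these nuclei $\Omega_+=\Omega_-=\Omega$, with $\Omega^2=\omega^2+B_*^2/4$. We choose $\Omega\in(\omega,\omega+2\pi/D]$ such that $\Omega D$ is an odd multiple of $\pi$. As $D\ge2T$, we have $\tan^2(\theta/2)=B_*^2/4\omega^2\le3\pi/\omega T$, and so $(n+3)\theta\le\sqrt2$. Each change of eigenbasis differs from the identity by at most $\theta/2$. Therefore $W_\pm$ lies within $n\theta/2\le1/\sqrt2$ of $e^{-i\Omega D\,\mathbf n_\pm\cdot\mathbf I}$. Both $\alpha_\pm$ are then within $1/\sqrt2$ of the same number, $i$ or $-i$, which forces $\re\alpha_+\alpha_-\le0$. By Eq.~(\ref{avg}), $E_j(t_*)\le1-s^2$ at some $t_*\le2\pi/\Omega\le T$. Moreover,
\[
\|\W V_t-V_t\|\le2\|V_t-\one\|+\|W_+-W_-\|\le(n+3)\theta ,
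\]
so $E_j\ge0$. Multiplying the factors, with $s^2=B_*^2/4\Omega^2\ge B_*^2/5\omega^2$, gives Eq.~(\ref{nogo}).

Next, we remove the modulation for arbitrary couplings and arbitrary $T$. Let $X=-i\omega I^z$ and $Y=-i\mathbf h\cdot\mathbf I/2$. The pulses give access to $e^{t(X\pm Y)}$ for $t\ge0$, and we want $U_+=e^{-T(X+Y)}$. The corresponding result for $U_-$ follows from $Y\to-Y$. The obstacle is that an electron flip cannot reverse the Zeeman term $X$. This term is, however, the same for all nuclei, and $e^{t_LX}=-1$. If $Y$ is decoupled for slightly less than one Larmor period, every nucleus turns backwards by the same angle. The overall sign is common to $U_\pm$ and cancels in $\W$.

We call such a decoupled interval a wait. It consists of Carr-Purcell cycles of length at most $\tau$, with $\lambda=+1,-1,+1$ for one quarter, one half and one quarter of a cycle. Let $\delta=T/M\le t_L/2$. The sequence has $M$ intervals of length $\delta$ with $\lambda=-1$. They are separated by waits of length $t_L-2\delta$, and there is a wait of length $t_L-\delta$ at each end. Then $\int\lambda\,dt=-T$ and $D=(M+1)t_L$. With $\Omega_m=\omega+\bar h/2$, our third result is
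\begin{equation}\label{rev}
d\le2\omega^2\Omega_m^2\left(\frac{T\delta^2}{12}+\frac{T_s\tau^2}{128}\right)^2\sum_jB_j^2 .
\end{equation}
This holds for every bath. It becomes arbitrarily small if first $\delta$ and then $\tau$ is reduced.

The proof uses the second-order Trotter bound~\cite{Childs}. For anti-Hermitian $P$ and $Q$,
\begin{align*}
&\|e^{P/2}e^Qe^{P/2}-e^{P+Q}\|\\
&\qquad\le\tfrac1{24}\|[P,[P,Q]]\|+\tfrac1{12}\|[Q,[Q,P]]\|\\
&\qquad\le\left(\tfrac1{12}\|P\|+\tfrac16\|Q\|\right)\|[P,Q]\| .
\end{align*}
We have $\|X\|=\omega/2$, $\|X\pm Y\|\le\Omega_m/2$ and $\|[X,Y]\|=\omega B/4$. For a cycle, $P=\tau(X+Y)/2$ and $Q=\tau(X-Y)/2$, so it differs from $e^{\tau X}$ by at most $\tau^3\omega\Omega_mB/128$. With ideal waits, $U_+$ equals $(e^{-\delta X}e^{\delta(X-Y)}e^{-\delta X})^M$ up to a sign. Taking $P=-2\delta X$ and $Q=\delta(X-Y)$, each of the $M$ factors differs from $e^{-\delta(X+Y)}$ by at most $\delta^3\omega\Omega_mB/12$. Errors in a product of unitaries at most add. Hence $W_+$ and $W_-$ both lie within $\omega\Omega_mB\,(T\delta^2/12+T_s\tau^2/128)$ of $(-1)^{M+1}$, and Eq.~(\ref{sum}) gives Eq.~(\ref{rev}).

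At fixed $d$, this explicit sequence lasts a time of order $T^{3/2}$. Our fourth result brings the exponent arbitrarily close to its lower limit of one. For every integer $p\ge1$ and every $d_0>0$ there is a sequence with $d\le d_0$ and
\begin{equation}\label{lin}
T_s\le c_p\,t_L\,(1+\Omega_mT)\left[1+\left(\bar hT/\sqrt{d_0}\right)^{1/p}\right].
\end{equation}
The constant $c_p$ depends only on $p$. Apart from $p$, $T$ and $d_0$, the sequence depends only on $\omega$ and on an upper bound for $\bar h$.

We use a standard argument from control theory on nilpotent groups~\cite{Hilgert}. Regard $X$ and $Y$ as free noncommuting symbols and discard all monomials of degree above $p$. Their exponentials generate a finite-dimensional connected Lie group $\mathcal N$. Let $\mathcal S\subset\mathcal N$ be the semigroup of finite products of $e^{t(X\pm Y)}$ with $t\ge0$ and $e^{tX}$ with real $t$. Its closure contains $e^{\pm tY}=\lim_m(e^{t(X\pm Y)/m}e^{-tX/m})^m$, so $\mathcal S$ is dense. A semigroup of this kind has an interior point whenever its generators generate the Lie algebra~\cite{Jurdjevic}. Let $\mathcal O\subset\mathcal S$ be a nonempty open set. For any $u\in\mathcal N$, the open set $\mathcal O^{-1}u$ meets $\mathcal S$, and thus $u\in\mathcal O\mathcal S\subset\mathcal S$. In particular, some finite product $w_p(X,Y)$ of the allowed factors agrees with $e^{-(X+Y)}$ through degree $p$.

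The power series of $w_p(\delta X,\delta Y)e^{\delta(X+Y)}-1$ has no terms of degree $p$ or lower. It has no terms without $Y$ either, because the exponents of $X$ sum to zero. For $\delta\Omega_m\le1$, comparison with the exponential series bounds its norm by $b_p\,\delta|\mathbf h|(\delta\Omega_m)^p$, where $b_p$ depends only on $p$. We repeat the block $M=T/\delta$ times, with
\[
M=\left\lceil\Omega_mT\,\max\left\{1,\bigl(3b_p\bar hT/\sqrt{d_0}\bigr)^{1/p}\right\}\right\rceil .
\]
The error for nucleus $j$ is then at most $\sqrt{d_0}\,|\mathbf h_j|/3\bar h$. We realize each factor $e^{t\delta X}$, up to a sign, by a wait shorter than $t_L$. The waits add at most the same error if $\omega\Omega_m\bar hT_s\tau^2/128\le\sqrt{d_0}/3$. Equation~(\ref{sum}) now gives $d\le8d_0/9$. Agreement at first degree in $Y$ ensures $\int\lambda\,dt=-T$. Each block lasts at most $t_L$ times a constant that depends only on $p$, which proves Eq.~(\ref{lin}). At fixed $d_0$, the number of pulses is $O(T_s^{3/2})$.

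We now turn to the efficiency of the multimode memory. The free induction decay $F(t)=\langle\one,e^{-iLt}\one\rangle=e^{-\Gamma|t|}\tr V_{-t}$ is real and even. We match the resonator by choosing $\kappa=g^2\int_0^\infty F\,dt$, and define $C=g^2/\kappa\Gamma$. The function $\tr V_t$ is the Fourier transform of a probability distribution of frequencies $v$ with second moment $\bar h^2/4$. Since $1/C$ is the mean of $\Gamma^2/(\Gamma^2+v^2)$, Jensen's inequality gives $1\le C\le1+\bar h^2/4\Gamma^2$. For a given number of modes $N_m$, let
\begin{equation}\label{beta}
\beta=\frac{\pi N_m}{2\kappa T}\left(1+\frac{g^2}{\Gamma^2}\right)<1 .
\end{equation}
Then there is an $N_m$-dimensional space of input signals, each of which is retrieved with an energy efficiency $\eta$ obeying
\begin{equation}\label{eta}
\sqrt\eta\ge1-\frac{\beta^2+Cd}{(1-\beta)^2}-\frac{T+D}{T_2}.
\end{equation}
Here homogeneous dephasing is modeled by a term $-\psi/T_2$ in $\dot\psi$. It acts for a time $T+D$ in a contractive evolution, so it changes the output of a normalized input by at most $(T+D)/T_2$. It remains to treat $T_2=\infty$.

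Let $f$ be a normalized combination of $\sin(l\pi t/T)$ with $l=1,\dots,N_m$, set to zero outside the window. Define
\[
2\kappa\,r_\pm(t)=\pm\dot f(t)+g^2\!\int_0^\infty\!F(t')\left[f(t\mp t')-f(t)\right]dt' .
\]
A shift by $t'$ changes $f$ by at most $t'\|\dot f\|\le t'\pi N_m/T$ in norm, and $\int_0^\infty t|F|\,dt\le\Gamma^{-2}$. Thus $\|r_\pm\|\le\beta$. By substitution in Eq.~(\ref{eom}), the input $f+r_+$ on $[0,T]$ produces exactly $a=f/\sqrt{2\kappa}$ and the output $-r_+$. These inputs form a space of dimension $N_m$ because $\beta<1$. They leave the resonator empty and the spins in the state $e^{-iLT}\phi$, where
\[
\phi=-\frac{ig}{\sqrt{2\kappa}}\int_0^Tf(t)\,e^{i\Delta t}\,V_t\,dt .
\]

The read-out starts from $\W\phi$ and has no input. We compare it with the auxiliary solution
\[
a=-\frac{f}{\sqrt{2\kappa}},\qquad\psi=-\frac{ig}{\sqrt{2\kappa}}\int_t^Tf(t')\,e^{iL(t'-t)}\one\,dt' ,
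\]
which starts from $\phi$, ends at zero, and has input $r_-$ and output $-f-r_-$. For any two solutions of Eq.~(\ref{eom}), the time derivative of $a^*a'+\langle\psi,\psi'\rangle$ is $f_{\rm in}^*f_{\rm in}'-f_{\rm out}^*f_{\rm out}'$. Integration gives
\begin{equation}\label{overlap}
-\int_0^T(f+r_-)^*f_{\rm out}\,dt=\langle\phi,\W\phi\rangle .
\end{equation}
It also gives $\|f+r_\pm\|^2=\|\phi\|^2+\|r_\pm\|^2$. With $Z=\|\phi\|^2+\beta^2$ we thus have $(1-\beta)^2\le\|f+r_\pm\|^2\le Z$. Since $\|\W V_t-V_t\|^2\le2d$, the average over $\Delta$ yields
\begin{align*}
\|\W\phi-\phi\|^2&\le\frac{g^2d}{\kappa}\iint|f(t)f(t')|\,e^{-\Gamma|t-t'|}\,dt\,dt'\\
&\le2Cd .
\end{align*}
As $\W$ is unitary, $\re\langle\phi,\W\phi\rangle\ge Z-\beta^2-Cd$. The Cauchy-Schwarz inequality in Eq.~(\ref{overlap}) gives $\sqrt\eta\ge1-(\beta^2+Cd)/Z$, and Eq.~(\ref{eta}) follows. For $\Gamma\to\infty$, the right-hand side of Eq.~(\ref{overlap}) tends to $\int|f|^2E\,dt$. The deficit in Eq.~(\ref{nogo}) is therefore an actual loss of signal.

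Equations~(\ref{lin})--(\ref{eta}) determine how many modes can be guaranteed. Fix $\omega$, $\bar h$, $g$, $\Gamma$ and any target $\eta<1$. Small constant values of $\beta$ and $d_0$ then give $N_m\propto T$ and $D=O(T^{1+1/p})$. The last term of Eq.~(\ref{eta}) stays small up to $N_m\propto T_2^{\,p/(p+1)}$, for every $p$. The exponent is thus arbitrarily close to that of the estimate $N_m=T_2/T_2^*$~\cite{Probst}, which ignores the nuclei and does not demand a high efficiency.

As an illustration, we take $g/2\pi=13.2$\,MHz, $\Gamma/2\pi=7.3$\,MHz and a field of 246\,mT from Ref.~\cite{Probst}. Then $t_L=1.94\,\mu$s for $^{89}$Y, and the pulses of a triplet are 0.32\,$\mu$s apart, eight times the pulse length used there. For $k=8$ and 16 modes, we have $T=7.1\,\mu$s and $\beta=0.10$. We assume $|\mathbf h_j|\le0.15\,\omega$ and $\bar h^2\le0.1\,\omega^2$; these are not measured values. Equations~(\ref{six}) and (\ref{eta}) then give $d\le0.0073$ and, before dephasing, $\eta\ge0.95$ for every superposition of the 16 modes.

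The closest earlier work is that of Witzel et al.~\cite{Witzel}, who suppress the ESEEM of one donor qubit by orienting the field and timing the echo to the period of a set of equivalent nuclei. Such a revival requires known couplings. For many inequivalent nuclei, a joint revival is in general guaranteed only after a time exponential in their number, and the superposed modulations can collapse the echo~\cite{Car}. The bounds (\ref{rev}) and (\ref{lin}) do not contain this number. Decoupling sequences for a central spin~\cite{Yao,Lee} protect a coherence between two fixed times, whereas a multimode memory has a whole window of starting times. Control of known nuclei through the electron~\cite{Khaneja,Hodges}, the compensation of unknown parameters by commutators~\cite{Li} and time reversal by pulse trains~\cite{Rhim} are established ideas on which we build. To our knowledge, they have not been used to remove ESEEM from a multimode memory.

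Our results are theoretical and do not set an experimental record. They remove the nuclear modulation, which is only one of the losses in Ref.~\cite{Probst}. The example above needs $T_2\gg23\,\mu$s, beyond the value of that sample. Pulse errors, resonator loss, dipolar coupling within the electronic or the nuclear spin system, and a second nuclear species lie outside the model. The six-pulse sequence is a modest extension of present experiments. Full reversal needs many more pulses and correspondingly accurate inversion.

In conclusion, we have shown that superhyperfine coupling to one species of spin-1/2 nuclei sets no fundamental limit on the efficiency of a multimode spin echo memory. Six pulses remove the leading loss for trains of moderate length. For long trains and unknown couplings the number of pulses must grow, and the entire nuclear evolution can then be reversed in almost linear time. Crystals rich in nuclear spins, such as Er:YSO, therefore remain candidates for efficient microwave quantum memories.

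\end{document}
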